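\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Kolmogorov cellular automata that are not Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reversible cellular automaton preserves the uniform measure, and so has a place in the classical hierarchy of mixing properties. At the top of this hierarchy stand the Kolmogorov property and the Bernoulli property, which are known to coincide for linear automata. We show that they differ in general: for every composite $N\geq 6$, some one-dimensional reversible automaton with $N$ states is Kolmogorov and not Bernoulli. We also prove that a random composition of reversible automata in block form is itself conjugate to a deterministic automaton. This yields infinitely many pairwise non-isomorphic Kolmogorov automata with the same entropy.
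\end{abstract}

\section{Introduction}

A cellular automaton (CA) transforms a line of cells, each carrying one of finitely many states, by applying one local rule everywhere at once. When this transformation is onto, it preserves the uniform measure~\cite{Hed69}. CAs therefore form a class of measure-preserving systems with finite descriptions, and one may ask which phenomena of ergodic theory occur in it.

A measure-preserving system is Bernoulli when it is isomorphic to a sequence of independent trials. It is Kolmogorov when none of its non-trivial factors has zero entropy. The first property implies the second, and the converse, known as Kolmogorov's problem, was refuted by Ornstein~\cite{Orn73}. The problem has since been raised again in more concrete classes of systems. Katok~\cite{Kat80} found smooth counterexamples, and Kalikow~\cite{Kal82} proved that the $T,T^{-1}$ transformation, a random walk reading a random coloring of $\ZZ$, is one as well.

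For CAs, the results in this direction have been positive. Shereshevsky~\cite{She92} proved that the natural extension is Bernoulli for a class of permutive rules, and Kolmogorov for every surjective rule whose neighborhood lies strictly on one side of the cell. See also~\cite{SR91,Kle97}. A problem from Pivato's survey~\cite{Piv09} on the ergodic properties of reversible CAs was answered for linear rules over $\ZZ/m\ZZ$ by Chang and Chang~\cite{CC16}: a reversible linear CA is either Bernoulli or not ergodic. To our knowledge, it has remained open whether every Kolmogorov CA is Bernoulli. We answer this question in the negative.

\begin{maintheorem}\label{main}
For every composite integer $N\geq 6$, there is a one-dimensional reversible CA with $N$ states that is Kolmogorov and not Bernoulli for the uniform measure.
\end{maintheorem}

The smallest example is easy to state. Its six states are the binary words of length $1$ or $2$. Let $\tau$ be the CA in which each cell passes its first bit to the end of the word on its left, and let $\sigma$ be the shift. Then $\sigma^3\tau^{-5}$ is Kolmogorov and not Bernoulli.

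The proof identifies such automata with random walks in random scenery, so that Kalikow's theorem and its extensions apply. One of our examples is an existing model, the charged hard-core gas of Medenjak, Klobas and Prosen~\cite{MKP17}. The fact that its vacancies move freely while its charges keep their order comes from the physics literature, where it is used to compute transport and current fluctuations~\cite{MKP17,KSPIP22}. We use it here to determine the isomorphism type.

Behind these examples lies a general principle. Call a reversible CA \emph{layered} if it is a composition of two staggered block permutations. Kari~\cite{Kar96} showed that every reversible CA has this form up to partial shifts.

\begin{maintheorem}\label{random}
Let $g_1,\dots,g_m$ be layered CAs with the same state set $B$. The map
\[
 (\xi,y)\longmapsto\bigl(\sigma\xi,\ g_{\xi_0}(y)\bigr)
 \qquad\text{on }\{1,\dots,m\}^\ZZ\times B^\ZZ
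\]
is conjugate to a reversible CA, by a homeomorphism that sends the product of the uniform measures to the uniform measure.
\end{maintheorem}

Together with a theorem of Austin~\cite{Aus14}, this shows that entropy, which classifies Bernoulli systems, leaves infinitely many Kolmogorov CAs undistinguished (Corollary~\ref{classes}).

Section~\ref{prelim} fixes the notation and states the results that we quote. Section~\ref{requirements} explains what an example has to achieve, and Section~\ref{construction} builds the automata of Theorem~\ref{main}. In Section~\ref{iso} we prove Theorem~\ref{random} and apply it to isomorphism classes.

\section{Preliminary definitions}\label{prelim}

Let $Q$ be a finite set of \emph{states}. A \emph{configuration} is an element of $Q^\ZZ$, and the \emph{shift} is given by $(\sigma c)_i=c_{i+1}$. A \emph{cellular automaton} is a map $F:Q^\ZZ\to Q^\ZZ$ of the form $F(c)_i=\delta(c_{i-r},\dots,c_{i+r})$. It is \emph{reversible} if it is bijective. We write $\mu_Q$ for the \emph{uniform measure}, under which the cells are independent and uniformly distributed. Every ergodic property of a CA refers to this measure.

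A \emph{factor map} between two probability-preserving systems is a measure-preserving map that intertwines them almost everywhere. An \emph{isomorphism} is an invertible factor map. For CAs, neither is required to commute with the shift.

An invertible system $T$ is \emph{Bernoulli} if it is isomorphic to the shift on a sequence of independent, identically distributed variables. It is \emph{Kolmogorov} if there is a $\sigma$-algebra $\cA$ such that, up to null sets,
\[
 T^{-1}\cA\subseteq\cA,\qquad
 \bigvee_{k\in\ZZ}T^{-k}\cA\ \text{ is the full $\sigma$-algebra},\qquad
 \bigcap_{k\geq0}T^{-k}\cA\ \text{ is trivial}.
\]
By the Rokhlin--Sinai theorem, this agrees with the description given in the introduction.

Let $\Xi$ be a finite set with a probability $p$ of full support, let $X:\Xi\to\ZZ$ be a function, and let $B$ be a finite set of at least two \emph{colors}. The \emph{scenery walk} with step $X$ is the transformation
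\[
 T(\xi,y)=\bigl(\sigma\xi,\ \sigma^{X(\xi_0)}y\bigr)
 \qquad\text{of}\qquad
 \bigl(\Xi^\ZZ\times B^\ZZ,\ p^\ZZ\otimes\mu_B\bigr).
\]
The sequence $y$ is the \emph{scenery}, and the mean of $X$ is the \emph{drift}. We define $S_t$ for all $t\in\ZZ$ by $S_0=0$ and $S_{t+1}-S_t=X(\xi_t)$, so that $T^t(\xi,y)=(\sigma^t\xi,\sigma^{S_t}y)$. The scenery walk is \emph{simple} when $\Xi=\{-1,1\}$, $p$ is uniform and $X$ is the identity.

We rely on the following results.

\begin{theorem}[Ornstein~\cite{Orn70}, Sinai~\cite{Sin64}]\label{factors}
Every non-trivial factor of a Bernoulli system is Bernoulli. If $|B|\geq2$, the shift on $(B^\ZZ,\mu_B)$ has the shift on $(\{0,1\}^\ZZ,\mu_{\{0,1\}})$ as a factor.
\end{theorem}

\begin{theorem}[Kalikow~\cite{Kal82}, den Hollander and Steif~\cite{HS97}]\label{kalikow}
Suppose that $\Xi$ is a finite subset of $\ZZ$ generating the group $\ZZ$, that $X$ is the identity and that the drift is zero. Then the scenery walk with two colors is not Bernoulli.
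\end{theorem}

Kalikow treated the simple walk. For the general case, see also Rudolph~\cite{Rud88}.

\begin{theorem}[Austin~\cite{Aus14}]\label{austin}
Two simple scenery walks with different numbers of colors are not isomorphic.
\end{theorem}

Theorem~\ref{austin} is used only for the non-isomorphism statement in Corollary~\ref{classes}.

\section{Requirements of the construction}\label{requirements}

We want a CA that is isomorphic to a scenery walk with zero drift. Four difficulties shape the construction.
\begin{itemize}
 \item In a scenery walk, a single symbol $\xi_0$ moves the whole scenery. A local rule cannot do this. The steps must travel along the line, so that distant parts of the scenery undergo a given step at different times. In between, the scenery has to stretch and shrink.
 \item Every finite pattern has positive probability. We therefore cannot work inside a set of well-formed configurations and freeze the others, since a permanent wall would destroy ergodicity. Almost every configuration must encode a pair $(\xi,y)$, and nothing else.
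 \item The steps must be independent of one another and of the scenery, and their motion must not depend on the colors.
 \item The drift must vanish exactly. We shall see that any non-zero drift, however small, makes the system Bernoulli.
\end{itemize}
All four are met by letting a cell hold a variable number of colors. The numbers held by the cells play the role of the steps, and the colors, read from left to right, form the scenery.

\section{The construction}\label{construction}

\subsection{The role of the drift}

We first collect what we need about scenery walks. The first two lemmas are known, see~\cite{Mei74} and~\cite{HS97} respectively. We include short proofs in the form in which we use them.

\begin{lemma}\label{K}
A scenery walk whose step $X$ is not constant is Kolmogorov.
\end{lemma}

\begin{proof}
Let $\cA$ be generated by $y$ and $(\xi_t)_{t\geq0}$. For every $k\in\ZZ$, the $\sigma$-algebra $T^{-k}\cA$ is generated by $\sigma^{S_k}y$ and $(\xi_t)_{t\geq k}$. In particular, $T^{-1}\cA\subseteq\cA$. For $k<0$, the number $S_k$ is a function of $\xi_k,\dots,\xi_{-1}$, so $T^{-k}\cA$ is generated by $y$ and $(\xi_t)_{t\geq k}$. Together, these $\sigma$-algebras generate everything.

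Let $E$ belong to $T^{-k}\cA$ for all $k\geq0$. A permutation of $\xi_0,\dots,\xi_{k-1}$ preserves the measure and does not change $S_k$. Hence it leaves $E$ invariant up to a null set. By Fubini's theorem and the Hewitt--Savage zero-one law, there is a function $f$ with $1_E(\xi,y)=f(y)$ almost everywhere.

Since $E\in T^{-1}\cA$, we can also write $1_E=\varphi\bigl((\xi_t)_{t\geq1},\sigma^{X(\xi_0)}y\bigr)$. Conditioning on $\xi_0=s$ gives
\[
 \varphi\bigl((\xi_t)_{t\geq1},y\bigr)=f\bigl(\sigma^{-X(s)}y\bigr)
 \qquad\text{almost everywhere, for each }s\in\Xi.
\]
Choose $s,s'$ with $X(s)\neq X(s')$. Then $f$ is invariant under $\sigma^{X(s)-X(s')}$, which is ergodic for $\mu_B$. So $f$ is constant and $E$ is trivial.
\end{proof}

\begin{lemma}\label{drift}
A scenery walk with non-zero drift is Bernoulli.
\end{lemma}

\begin{proof}
After reflecting the scenery, we may assume that the drift is positive. Let $K=\max|X|$. Almost surely, $S_t\to+\infty$ as $t\to+\infty$ and $S_t\to-\infty$ as $t\to-\infty$. For $z\in\ZZ$ we may therefore set
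\[
 \theta(z)=\min\{t\in\ZZ: S_t\geq z\},\qquad j(z)=S_{\theta(z)}-z.
\]
Since $S_{\theta(z)-1}<z$, we have $0\leq j(z)<K$. The map $z\mapsto(\theta(z),j(z))$ depends only on $\xi$, and it is injective.

Let $(\eta_{t,j})_{t\in\ZZ,\,0\leq j<K}$ be independent uniform colors, independent of $\xi$, and put $y_z=\eta_{\theta(z),j(z)}$. By injectivity, the conditional law of $y$ given $\xi$ is $\mu_B$. Now shift both $\xi$ and $\eta$ by one unit of time. Then $S_t$ becomes $S_{t+1}-S_1$, so $\theta(z)$ becomes $\theta(z+S_1)-1$ and $j(z)$ becomes $j(z+S_1)$. Thus $y$ becomes $\sigma^{S_1}y$. This shows that $(\xi,\eta)\mapsto(\xi,y)$ is a factor map from a Bernoulli shift onto $T$, and Theorem~\ref{factors} applies.
\end{proof}

\begin{lemma}\label{centered}
A scenery walk with non-constant step and zero drift is not Bernoulli. Its entropy is the Shannon entropy $H(p)$.
\end{lemma}

\begin{proof}
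Let $d\geq1$ be the greatest common divisor of the values of $X$. Grouping the scenery into blocks of length $d$ replaces $X$ by $X/d$ and $B$ by $B^d$, so we may assume that $d=1$. Let $\phi$ be a factor map from $(B^\ZZ,\mu_B)$ onto the uniform two-symbol shift. Then
\[
 (\xi,y)\longmapsto\bigl((X(\xi_t))_{t\in\ZZ},\ \phi(y)\bigr)
\]
is a factor map onto a scenery walk covered by Theorem~\ref{kalikow}. By Theorem~\ref{factors}, $T$ is not Bernoulli.

The shift on $\xi$ is a factor of $T$, so $h(T)\geq H(p)$. Let $P_r$ be the partition according to $\xi_0$ and $y_{-r},\dots,y_r$, and let $M_t=\max_{0\leq s<t}|S_s|$. Given $\xi_0,\dots,\xi_{t-1}$, the first $t$ symbols of the $P_r$-name depend on at most $2(M_t+r)+1$ colors. The law of large numbers and bounded convergence give $\mathbb E M_t=o(t)$, whence $h(T,P_r)\leq H(p)$. The partitions $P_r$ increase and their iterates together generate, so $h(T)=\lim_r h(T,P_r)\leq H(p)$.
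\end{proof}

\subsection{A tape stored in cells of varying capacity}\label{tape}

Fix a set $B$ of $n\geq2$ colors and a finite set $W$ of \emph{shapes}. Each shape $w$ has an integer \emph{capacity} $\ell(w)\geq1$, and we assume that $\ell$ is not constant. A state is a shape filled with colors:
\[
 Q=\bigl\{(w,u): w\in W,\ u\in B^{\ell(w)}\bigr\}.
\]
Given a configuration $c=(\omega_i,u_i)_{i\in\ZZ}$, its \emph{tape} is the concatenation
\[
 y=\cdots u_{-2}\,u_{-1}\,.\,u_0\,u_1\cdots\in B^\ZZ,
\]
indexed so that $y_0$ is the first letter of $u_0$. Put $\Phi(c)=(\omega,y)$, and let
\[
 p(w)=\frac{n^{\ell(w)}}{|Q|},\qquad \bar\ell=\sum_{w\in W}p(w)\,\ell(w).
\]

Define a CA $\tau$ as follows. Each cell keeps its shape, deletes the first letter of its word, and appends the first letter of the word on its right. This CA is reversible: its inverse deletes the last letter and prepends the last letter of the word on the left. Both rules make sense because no word is empty.

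\begin{lemma}\label{coordinates}
The map $\Phi$ is a homeomorphism from $Q^\ZZ$ onto $W^\ZZ\times B^\ZZ$, and it sends $\mu_Q$ to $p^\ZZ\otimes\mu_B$. In these coordinates,
\[
 \tau(\omega,y)=(\omega,\sigma y),\qquad
 \sigma(\omega,y)=\bigl(\sigma\omega,\sigma^{\ell(\omega_0)}y\bigr).
\]
\end{lemma}

\begin{proof}
For any $\omega$ and $y$, there is exactly one way to cut $y$ into words $u_i$ of lengths $\ell(\omega_i)$ with $u_0$ starting at position $0$. So $\Phi$ is bijective, and it is clearly continuous. Exactly $n^{\ell(w)}$ states have shape $w$, so under $\mu_Q$ the shapes are independent with law $p$. Given the shapes, all letters are independent and uniform. Hence the conditional law of $y$ is $\mu_B$ for every $\omega$.

The CA $\tau$ preserves the order of the letters and brings $y_1$ to the beginning of cell $0$. The shift brings there the first letter of $u_1$, which is $y_{\ell(\omega_0)}$.
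\end{proof}

The commuting automata $\sigma$ and $\tau$ generate a two-parameter family, in which the Bernoulli property fails along exactly one of the directions that move the shapes.

\begin{theorem}\label{directions}
Let $a\geq1$ and $b$ be integers. The reversible CA $\sigma^a\tau^{-b}$ is Kolmogorov. It is Bernoulli if and only if $b\neq a\bar\ell$.
\end{theorem}

\begin{proof}
Group the shapes into blocks $\xi_t=(\omega_{at},\dots,\omega_{at+a-1})$. These blocks are independent and identically distributed in $\Xi=W^a$. By Lemma~\ref{coordinates}, $\sigma^a\tau^{-b}$ is the scenery walk with step
\[
 X(w_1,\dots,w_a)=\ell(w_1)+\dots+\ell(w_a)-b.
\]
This step is not constant, and its mean is $a\bar\ell-b$. Lemmas~\ref{K}, \ref{drift} and~\ref{centered} give the result.
\end{proof}

For instance, take two colors, one shape of capacity $3$ and four shapes of capacity $1$. There are $16$ states, and the step of $\sigma\tau^{-2}$ is $+1$ or $-1$ with equal probabilities. This CA has the $T,T^{-1}$ transformation itself as a factor, so for this example Kalikow's original theorem suffices.

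\subsection{A gas of hard particles}\label{gas}

A second construction is needed when the number of states is the square of a prime. Let $q\geq3$. Each cell $i$ consists of two \emph{sites} $2i$ and $2i+1$. A site holds either one of two colors or one of $q-2$ kinds of \emph{vacancy}, so a cell has $q^2$ states.

A \emph{collision} on two adjacent sites exchanges their contents, unless both hold colors, in which case it does nothing. The CA $\Gamma_q$ performs a collision on every pair $(2i,2i+1)$, and then on every pair $(2i+1,2i+2)$. Collisions are involutions, so $\Gamma_q$ is reversible. The automaton $\Gamma_3$ is the one introduced in~\cite{MKP17}.

\begin{lemma}\label{gaslemma}
The CA $\Gamma_q$ is isomorphic to a scenery walk with non-constant step and zero drift.
\end{lemma}

\begin{proof}
We restrict to the invariant set of full measure on which there are infinitely many colored sites in both directions. Let $\omega$ be the sequence of sites in which every color has been replaced by the symbol $\bullet$. Let $y$ list the colors from left to right, $y_0$ being the color of the first colored site with index at least $0$. The pair $(\omega,y)$ determines the configuration. The symbols $\omega_x$ are independent and identically distributed, with $\mathbb P(\omega_x=\bullet)=2/q$. Given $\omega$, the sequence $y$ is uniform.

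On $\omega$, every collision acts as an exchange, because exchanging two symbols $\bullet$ changes nothing. One step of $\Gamma_q$ therefore gives
\[
 \omega'_{2i}=\omega_{2i-2},\qquad \omega'_{2i+1}=\omega_{2i+3}.
\]
Put $\xi_t=(\omega_{2t+1},\omega_{-2t-2})$ for $t\in\ZZ$. The $\xi_t$ are independent and identically distributed, they determine $\omega$, and $\xi'=\sigma\xi$.

Collisions never change the order of the colors. So $y$ is only reindexed, which happens when a color passes between the sites $-1$ and $0$. This is possible only in the second round of collisions. At that moment these two sites carry the symbols $\omega_{-2}$ and $\omega_1$ respectively. A color passes to the left if only $\omega_1$ equals $\bullet$, and to the right if only $\omega_{-2}$ does. In the remaining cases none passes. Hence $y'=\sigma^{X(\xi_0)}y$, where
\[
 X(\xi_0)=1_{\{\omega_1=\bullet\}}-1_{\{\omega_{-2}=\bullet\}}.
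\]
This step is symmetric, and it is not constant since $0<2/q<1$.
\end{proof}

\subsection{Counting the states}

\begin{proof}[Proof of Theorem~\ref{main}]
If $N$ is the square of a prime $q$, then $q\geq3$ and we take $\Gamma_q$. It is Kolmogorov and not Bernoulli by Lemmas~\ref{gaslemma}, \ref{K} and~\ref{centered}.

Otherwise, write $N=nm$ with $2\leq n<m$. In the construction of Section~\ref{tape}, take $n$ colors, one shape of capacity $2$ and $m-n$ shapes of capacity $1$. The number of states is $n^2+(m-n)n=N$. The shape of capacity $2$ has probability $n/m$, so $\bar\ell=(m+n)/m$. By Theorem~\ref{directions}, the CA $\sigma^m\tau^{-(m+n)}$ is Kolmogorov and not Bernoulli.
\end{proof}

The choice $n=2$, $m=3$ gives the six-state example of the introduction. Our constructions do not cover four states or a prime number of states, and we leave these cases open.

\section{Random compositions and isomorphism classes}\label{iso}

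We now replace the shift of the scenery by other reversible CAs. Precisely, a reversible CA $g$ on $B^\ZZ$ is \emph{layered} if the following holds for some $k\geq1$. Group the cells $k$ by $k$ into \emph{sites}, with values in $C=B^k$. Then there are permutations $\alpha,\beta$ of $C^2$ such that $g$ applies $\alpha$ to every \emph{even pair} of sites $(2j,2j+1)$, and afterwards $\beta$ to every \emph{odd pair} $(2j+1,2j+2)$.

\begin{lemma}\label{layered}
If $g$ is layered with parameter $k$, then it is layered with any multiple of $k$ as parameter, and $g^{-1}$ is layered.
\end{lemma}

\begin{proof}
For the parameter $sk$, each new even pair is a union of $s$ old even pairs. Let the new first permutation apply $\alpha$ to these, and then $\beta$ to the $s-1$ old odd pairs inside. Each remaining old odd pair lies within its own new odd pair, where it is treated by the new second permutation.

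The map $g^{-1}$ applies $\beta^{-1}$ to the odd pairs and then $\alpha^{-1}$ to the even pairs. It commutes with $\sigma^k$, which exchanges the two kinds of pairs. So it is also obtained by applying $\beta^{-1}$ to the even pairs and then $\alpha^{-1}$ to the odd pairs.
\end{proof}

The idea for Theorem~\ref{random} is to read the space-time diagram of the random composition along a tilted line. Each symbol $\xi_t$ is then needed only near one position.

\begin{proof}[Proof of Theorem~\ref{random}]
By Lemma~\ref{layered}, we may use the same $k$ for all the $g_w$. Let $\alpha_w,\beta_w$ be the two permutations of $g_w$, identify $B^\ZZ$ with $C^\ZZ$, and write $T(\xi,y)=(\sigma\xi,g_{\xi_0}(y))$.

\emph{The diagram.} To a pair $(\xi,y)$ we associate the unique array $(z_{x,h})_{x,h\in\ZZ}$ with $z_{x,0}=y_x$ such that, for every $t\in\ZZ$,
\begin{itemize}
 \item row $2t+1$ is obtained from row $2t$ by applying $\alpha_{\xi_t}$ to the even pairs;
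 \item row $2t+2$ is obtained from row $2t+1$ by applying $\beta_{\xi_t}$ to the odd pairs.
\end{itemize}
The array of $T(\xi,y)$ is $(z_{x,h+2})_{x,h\in\ZZ}$. Define a height function $e$ by
\[
 e(4i)=e(4i+1)=2i,\qquad e(4i+2)=2i+1,\qquad e(4i+3)=2i+2,
\]
and let $\Psi_\xi(y)=(z_{x,e(x)})_{x\in\ZZ}$.

\emph{The change of coordinates.} We show that $\Psi(\xi,y)=(\xi,\Psi_\xi(y))$ is a measure-preserving homeomorphism. Fix $\xi$. For $M\geq0$, let $e_M$ be $e$ truncated to the interval $[-2M,2M]$, and let $\Psi_M(y)=(z_{x,e_M(x)})_{x\in\ZZ}$. Then $\Psi_0$ is the identity and $\Psi_{M+1}=L_M\circ\Psi_M$, where $L_M$ acts as follows.
\begin{itemize}
 \item On the right, it applies $\alpha_{\xi_M}$ to the even pairs contained in $[4M+2,\infty)$, and then $\beta_{\xi_M}$ to the odd pairs contained in $[4M+3,\infty)$.
 \item On the left, it applies $\beta^{-1}_{\xi_{-M-1}}$ to the odd pairs contained in $(-\infty,-4M-2]$, and then $\alpha^{-1}_{\xi_{-M-1}}$ to the even pairs contained in $(-\infty,-4M-3]$.
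\end{itemize}
Thus $L_M$ is a bijection preserving $\mu_C$. Both $L_M$ and its inverse have radius $2$, and they modify only sites with $|x|\geq4M+2$.

It follows that $\Psi_M(y)$ agrees with $\Psi_\xi(y)$ on $|x|<4M+2$. Moreover, $\Psi_M^{-1}$ has radius $2M$. Hence $\Psi_{M+1}^{-1}=\Psi_M^{-1}\circ L_M^{-1}$ agrees with $\Psi_M^{-1}$ on $|x|<2M+2$, and the maps $\Psi_M^{-1}$ converge to a map $\Theta_\xi$.

For the same reason, $\Psi_M^{-1}(\Psi_\xi(y))$ agrees with $y$ on $|x|<2M+2$. So $\Theta_\xi\circ\Psi_\xi$ is the identity. Conversely, for any $v\in C^\ZZ$,
\[
 \Psi_M(\Theta_\xi(v))=\lim_{M'\to\infty}L_M^{-1}\circ\dots\circ L_{M'}^{-1}(v)
\]
agrees with $v$ on $|x|<4M+2$. So $\Psi_\xi\circ\Theta_\xi$ is the identity as well. Each coordinate of $\Psi_\xi(y)$ depends on finitely many coordinates of $(\xi,y)$, so $\Psi$ is a continuous bijection of a compact space, hence a homeomorphism. Finally, $\Psi_\xi$ preserves $\mu_C$, because on any finite window it coincides with some $\Psi_M$.

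\emph{The local rule.} The map $\Psi T\Psi^{-1}$ replaces $\xi$ by $\sigma\xi$, and $(z_{x,e(x)})_x$ by $(z_{x,e(x)+2})_x$. The second replacement is done in four rounds, each carried out simultaneously for all $i\in\ZZ$:
\[
\begin{array}{c|c|c|c}
 \text{round}&\text{sites}&\text{common height before the round}&\text{permutation}\\ \hline
 1&(4i,\ 4i+1)&2i&\alpha_{\xi_i}\\
 2&(4i+1,\ 4i+2)&2i+1&\beta_{\xi_i}\\
 3&(4i+2,\ 4i+3)&2i+2&\alpha_{\xi_{i+1}}\\
 4&(4i+3,\ 4i+4)&2i+3&\beta_{\xi_{i+1}}
\end{array}
\]
In each round, the two sites have the indicated height, and the permutation is the one that the diagram prescribes there. Every site takes part in exactly two rounds, so its height increases by $2$.

Now let cell $i$ consist of $\xi_i$ and the sites $4i,\dots,4i+3$. The four rounds and the shift of $\xi$ are local and do not depend on $i$. Hence $\Psi T\Psi^{-1}$ is a CA with state set $\{1,\dots,m\}\times C^4$. It is bijective, and the product of the uniform measures is its uniform measure.
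\end{proof}

\begin{corollary}\label{classes}
For every $n\geq2$, the simple scenery walk with $n^2$ colors is isomorphic to a reversible CA. Consequently, there are infinitely many pairwise non-isomorphic reversible CAs of entropy $\log2$ that are Kolmogorov and not Bernoulli.
\end{corollary}

\begin{proof}
Let $D$ have $n$ elements, and consider the CA $G(u,v)=(\sigma^{-1}u,\sigma v)$ on $(D^2)^\ZZ$. It is obtained by exchanging the two components inside every cell, and then exchanging the second component of each cell with the first component of the next cell. Let $\alpha$ perform the three exchanges that take place within an even pair of cells, and let $\beta$ perform the exchange between the two cells of an odd pair. This shows that $G$ is layered, and so is $G^{-1}$ by Lemma~\ref{layered}.

In the coordinates $y_z=(u_{-z},v_z)$, the map $G$ is the shift on $(D^2)^\ZZ$, and the measure is still uniform. Theorem~\ref{random}, applied to $G$ and $G^{-1}$, therefore gives a reversible CA isomorphic to the simple scenery walk with $n^2$ colors. By Lemmas~\ref{K} and~\ref{centered}, it is Kolmogorov, it is not Bernoulli, and its entropy is $\log2$. By Theorem~\ref{austin}, different values of $n$ give non-isomorphic automata.
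\end{proof}

\end{document}
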